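# Monotone Parametric Minimum Cut in $O(nm)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present *parametric edge fixing* (PEF), a deterministic algorithm that finds all breakpoints of a source-sink-monotone parametric minimum cut problem in $O(nm)$ time. The bound holds for every edge density and for arbitrary real capacities. It improves the $O(n^2m)$ bound of parametric breadth-first search by a factor of $n$, and it removes the logarithmic factor from the $O(nm\log(n^2/m))$ bound of Gallo, Grigoriadis and Tarjan. It also matches the best general strongly polynomial bound for a single static minimum cut. PEF computes flows that are nearly optimal for all parameter values at once and uses them to fix edges. Most of these flows can be found in a small subnetwork. Whenever this fails, enough vertices are about to be contracted to pay for the extra work.

## 1 Introduction

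In the *monotone parametric minimum cut* (MPMC) problem, the capacities of the edges leaving the source grow with a parameter $\lambda$, those of the edges entering the sink shrink, and all others are constant. The minimum cuts then form a nested family. The task is to determine, for each vertex, the value of $\lambda$ at which it changes sides. Applications include flow sharing, image segmentation and polygon aggregation [4, 11].

**State of the Art.** Beines, Kaibel, Mayer, Mutzel and Sauer [4] solve MPMC in $O(n^2m)$ time with parametric breadth-first search (PBFS), and they ask whether dynamic trees can reduce this to $O(nm\log n)$. The older algorithm of Gallo, Grigoriadis and Tarjan (GGT) [11] takes $O(nm\log(n^2/m))$ time. Babenko et al. [2] remark that its scheme also applies to the algorithm of King, Rao and Tarjan [16], which gives $O(nm)$ when $m\ge n^{1+\Omega(1)}$. For $m=O(n)$, the best strongly polynomial bound we know of is still the $O(n^2\log n)$ of GGT.

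The static problem, by contrast, can be solved in $O(nm)$ time for all densities since the work of Orlin [18]. His algorithm does not fit the GGT scheme, which relies on distance labels that persist as $\lambda$ changes.

**Our Contribution.** We show that MPMC can be solved deterministically in $O(nm)$ time for all $n$ and $m$ (Theorems 13 and 14). The capacities need not be affine. As in [4], it suffices that they can be added and that roots can be computed. On sparse networks, such as those from polygon aggregation, the bound becomes $O(n^2)$. Constant capacities are a special case, so an $o(nm)$ bound for all densities would be new even for static minimum cut.

The result concerns worst-case runtime only. Unlike PBFS, our algorithm does not discover the breakpoints in ascending order, and we make no claim about its practical speed.

## 2 Preliminaries

### 2.1 Parametric Capacities

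The input is a network with $n$ vertices, $m$ edges, source $s$, sink $t$ and a parameter range $[\lambda_{\min},\lambda_{\max}]$. We assume that $n\le m\le n^2$ and that $n$ exceeds a suitable constant. The capacities $c(s,v)$ are continuous and non-decreasing, the capacities $c(v,t)$ are continuous and non-increasing, and all others are constant. We seek the *breakpoint function* $\beta$: for every $\lambda$ in the range, $\{v:\beta(v)\le\lambda\}$ must be the source component of the sink-minimal minimum cut.

Arithmetic operations take constant time. The capacities come from a class of functions that contains the constants and is closed under addition and subtraction. These two operations, evaluation, and finding the smallest root in an interval also take constant time. Affine functions are the main example.

The *supply* of a vertex $v\ne s,t$ is $b_v:=c(s,v)-c(v,t)$. We extend it with slope 1 on both sides of the parameter range. Then every supply, and every nonempty sum of supplies, is a continuous non-decreasing function from $\mathbb R$ onto $\mathbb R$. For such a function, we can compute $b^{-1}(x):=\min\{\lambda: b(\lambda)=x\}$ in constant time. Note that $b(\lambda)<x$ if and only if $\lambda<b^{-1}(x)$.

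### 2.2 Instances and Flows

**Instances.** An *instance* $I=(V,b,F,A)$ has a supply $b_v$ for each $v\in V$, a multiset $F$ of *finite edges* with positive constant capacities, and a set $A$ of *infinite edges*. The *profit* of $S\subseteq V$ is
$$p_\lambda(S):=\sum_{v\in S}b_v(\lambda)-\sum_{e\text{ leaves }S}c(e).$$
We call $S$ *closed* if no infinite edge leaves it, and *optimal* for $\lambda$ if it attains $\operatorname{opt}(\lambda):=\max_S p_\lambda(S)$.

Removing $s$ and $t$ turns the input into an instance with $A=\emptyset$. The cut with source component $S\cup\{s\}$ has capacity $-p_\lambda(S)$ plus a term independent of $S$. Hence, we need the largest optimal set for each $\lambda$.

Let $R$ be the set of pairs $(u,v)$ with $u\neq v$ such that $u$ reaches $v$ in $A$. The *descendants* of $u$ are $u$ and these vertices $v$. Adding pairs from $R$ as infinite edges changes no profit, so we allow flows to use them. With $N:=4n^2$, every instance below has fewer than $N$ vertices and edges in total.

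**Flows.** A *flow* $f$ assigns a finite value $0\le f(e)\le c(e)$ to each edge. It does not depend on $\lambda$ and need not be conserved. The *excess* $e_v(\lambda)$ is $b_v(\lambda)$ plus the inflow minus the outflow of $v$. Each edge $e$ has a forward residual edge of capacity $c(e)-f(e)$ and a backward one of capacity $f(e)$.

Let $r_f(S)$ be the residual capacity leaving $S$, and let $\Phi_f(\lambda):=\sum_v e_v(\lambda)^+$, where $x^\pm:=\max(\pm x,0)$. Since $p_\lambda(S)=\sum_{v\in S}e_v(\lambda)-r_f(S)$, we have
$$h_{f,\lambda}(S):=\Phi_f(\lambda)-p_\lambda(S)=r_f(S)+\sum_{v\notin S}e_v(\lambda)^++\sum_{v\in S}e_v(\lambda)^-.\tag{1}$$
Define
$$\operatorname{gap}_\lambda(f):=\Phi_f(\lambda)-\operatorname{opt}(\lambda)=\min_S h_{f,\lambda}(S),\qquad \operatorname{gap}(f):=\sup_\lambda\operatorname{gap}_\lambda(f).$$
The gap is non-negative and depends on $f$ only through the excesses.

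For $x\ge0$, a residual edge is *$x$-wide* if its capacity exceeds $x$. Let $S_x(f,\lambda)$ be the set of vertices reachable via $x$-wide edges from a vertex $u$ with $e_u(\lambda)>x$. If this set contains a vertex $v$ with $e_v(\lambda)<-x$, then $f$ has an *$x$-violation* at $\lambda$.

**Lemma 1.** *Let $f$ be a flow and $x\ge 0$.*

(a) *If $\operatorname{gap}_\lambda(f)\le x$, then no $x$-wide edge leaves a set that is optimal for $\lambda$, and there is no $x$-violation at $\lambda$.*

(b) *If there is no $x$-violation at $\lambda$, then $\operatorname{gap}_\lambda(f)\le h_{f,\lambda}(S_x(f,\lambda))\le Nx$.*

(c) *In linear time, we can find a $\lambda$ with an $x$-violation or decide that none exists.*

*Proof.* For (a), every term of (1) is at most $x$ for an optimal set $S$. So no $x$-wide edge leaves $S$, and $S$ contains $S_x(f,\lambda)$ but no vertex with excess below $-x$. For (b), each vertex and each edge contributes at most $x$ to (1).

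For (c), let $z_u$ be the maximum of $e_v^{-1}(-x)$ over all $v$ reachable from $u$ via $x$-wide edges. These values can be computed in one pass over the strongly connected components. By continuity, a violation starts at $u$ if and only if $e_u(z_u)>x$. In that case, one occurs at $e_u^{-1}\big((x+e_u(z_u))/2\big)$. ∎

**Scale.** For vertices $u,v$, let $\rho(u,v):=(b_u+b_v)^{-1}(0)$. Their *imbalance* is
$$\operatorname{imb}(u,v):=\max_\lambda\min\{b_u(\lambda),-b_v(\lambda)\}=b_u(\rho(u,v)).$$
By monotonicity, it lies between $b_u(\lambda)$ and $-b_v(\lambda)$ for every $\lambda$. The *scale* $\Delta$ of an instance is the maximum of $0$, the finite capacities, and the imbalances of the pairs in $R$. The zero flow has no $\Delta$-violation, so its gap is at most $N\Delta$.

### 2.3 Tools

Besides linear-time selection, we use four deterministic results.

- **Integral max-flow [5].** With $z$ edges and integer capacities at most $U$, an integral maximum flow can be found in $z^{1+o(1)}\log U$ time.
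- **Transitive closure [14].** The reachability matrix of an $n$-vertex graph can be maintained under $z$ edge insertions in $O(n^2+nz)$ total time, reporting each new pair.
- **Dynamic trees [19].** A rooted forest supports link, cut and find-root in $O(\log n)$ amortized time.
- **Sparsification [3].** Given an undirected graph on $\ell$ vertices and $\delta\in(0,1)$, one can find a reweighted subgraph with $O(\ell/\delta^2)$ edges that preserves every cut within a factor of $1\pm\delta$. The time is polynomial in $\ell$ and $1/\delta$.

## 3 Related Work

### 3.1 Static Max-Flow

Using an approximate solution to fix edges permanently goes back to Tardos [20]. Végh [22] extends this approach to separable convex flows. Orlin [18] treats edges of large residual capacity as infinite, maintains their transitive closure, and solves approximate problems on compact networks. Dadush, Orlin, Sidford and Végh [8] combine his framework with almost-linear max-flow and obtain $O(nm+m^{3/2+o(1)})$ time. Karczmarz and Pilarski [15] parallelize it. Our outer loop and the charging of essential vertices follow [8, 18].

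The parametric problem adds an obstacle. A static supply matters at one scale only, so a vertex without large finite edges can be omitted from the compact network. A parametric supply passes through all scales, so any vertex may be needed in any phase.

### 3.2 Monotone Parametric Max-Flow

Eisner and Severance [9] introduced bisection with contraction. GGT [11] and the pseudoflow algorithm [13] amortize its flow computations. Bisecting the numerical range instead gives weakly polynomial algorithms [1, 12, 21], which run in almost-linear time on polynomially bounded integer data when combined with [5]. Our Lemma 2 is a variant of these, and a single flow that serves all parameter values appears in [21] as a *balanced flow*. Axiotis et al. [1] also give a strongly polynomial $\tilde O(n^{1.21875})$ bound for planar networks with affine capacities.

Our treatment of dense networks adapts Clarkson's method of repeatedly adding violated constraints [7]. The search in Lemma 11 is a form of Megiddo's parametric search [17].

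## 4 Parametric Edge Fixing

PEF transforms the instance in *phases*. Each phase preserves the optimal sets, keeps $A$ acyclic, and reduces the scale by a factor of at least $N$.

**Algorithm Description.** A phase that starts with scale $\Delta>0$ uses the thresholds
$$\theta:=\Delta/N^7,\qquad \gamma:=N\theta,\qquad \Theta:=N^2\theta,\qquad T:=N^3\theta,\qquad \Gamma:=N^5\theta.$$
A finite edge is *heavy* if its capacity exceeds $\theta$. The phase picks a maximal set of vertex-disjoint pairs in $R$ with imbalance above $\theta$. The endpoints of these pairs and of the heavy edges are *essential*. Let $K$ be the set of essential vertices, $k:=|K|\geq 1$, and $\mu$ the number of heavy edges. Let $R_K$ be the set of pairs in $R$ with an endpoint in $K$.

```
Algorithm 1: PEF
  while Δ > 0:
      determine the heavy edges and K
      Fix(FindFlow())
  for each v:  β(v) ← max { b_w⁻¹(0) : w is a descendant of v }
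```

Each input vertex inherits the value of the vertex that contains it. Values below $\lambda_{\min}$ are replaced by $\lambda_{\min}$, and values above $\lambda_{\max}$ by $\infty$. We set $\beta(s)=\lambda_{\min}$ and $\beta(t)=\infty$.

`FindFlow` returns a flow $f$ with $\operatorname{gap}(f)\le\Gamma$. Then `Fix` performs three steps and discards $f$.

1. Insert each $\Gamma$-wide residual edge into $A$, unless its tail already reaches its head.
2. Delete each finite edge $e=(u,v)$ that has a $\Gamma$-wide residual edge. If only the backward one is $\Gamma$-wide, *saturate* $e$ by subtracting $c(e)$ from $b_u$ and adding it to $b_v$.
3. Contract the strongly connected components of $A$, adding up supplies and dropping loops.

**Finding the Flow.** For $H\subseteq R$, let $I[H]$ be the instance with the current vertices and supplies, the heavy edges, and the infinite edges $H$. The routine `Approx(H)` returns a flow with gap at most $\theta$ in $I[H]$ (Lemma 2). We cannot afford to call it with $H=A$ in every phase, so we first try smaller sets. Let $\varepsilon$ be the constant from Lemma 8.

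The first such set is built from *partners*. Let $q:=\lceil\sqrt n\rceil$ and $x\in K$.

- The *out-partners* of $x$ are the $q$ vertices $v\notin K$ with $(x,v)\in R$ for which $b_v^{-1}(-\Theta)$ is largest.
- The *in-partners* of $x$ are the $q$ vertices $v\notin K$ with $(v,x)\in R$ for which $b_v^{-1}(\Theta)$ is smallest.

Ties are broken arbitrarily. If there are fewer than $q$ candidates, all are taken. The set $P$ consists of these pairs and of $R\cap(K\times K)$.

The second set is a *net*. This is a set of $O(n^{2-4\varepsilon})$ pairs from $R$ such that every vertex set left by none of them is left by only $O(n^{2-4\varepsilon})$ pairs of $R$.

```
Algorithm 2: FindFlow
  J ← R_K if nk ≤ m, and J ← A otherwise
  if k ≤ n^(1−ε):
      f ← Approx(P)
      if f has no T-violation in I[J ∪ P]:  return f
  else if m > n^(2−2ε):
      H ← a net
      repeat ⌈n^ε⌉ times:
          f ← Approx(H)
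          if f has no T-violation in I[J ∪ H]:  return f
          λ ← a parameter value with such a violation
          S ← S_θ(f, λ), computed in I[H]
          add to H all edges of J that leave S
  return Approx(A)
```

**Implementation Details.** We maintain the transitive closure on the input vertices and identify each contracted vertex with one representative. A component is contracted by merging two vertices at a time, at a cost of $O(n)$ each. The finite edges never change capacity, so they are sorted once, and loops are dropped when encountered. The scale and $K$ are obtained from the data structure in Section 5.6.

## 5 Proof of Correctness and Runtime

### 5.1 Overview

Section 5.2 implements `Approx`. Section 5.3 shows that `Fix` reduces the scale and that $k$ and $\mu$ sum to $O(m)$ over all phases.

The central quantity is $\kappa$, the decrease in the number of vertices during the current phase and the next seven. The algorithm does not know $\kappa$. We show in Section 5.4 that some set of $\kappa$ infinite edges suffices to find a good flow. This implies that the partners suffice unless $\kappa$ is large, and that the loop in `FindFlow` fails at most $\kappa$ times. Thus, `FindFlow` takes $O(nk+n\mu+m\kappa)$ time (Section 5.5), which sums to $O(nm)$.

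### 5.2 Approximate Flows

**Lemma 2.** *If $I[H]$ has $z$ edges, a flow with gap at most $\theta$ in $I[H]$ can be computed in $z\cdot n^{o(1)}$ time.*

*Proof.* Isolated vertices can be ignored. The scale of $I[H]$ is at most $\Delta$, so the zero flow has gap at most $N\Delta$. Give the infinite edges capacity $Q:=2N\Delta$. This cannot increase the gap of the zero flow. By Lemma 1(a), none of these edges leaves an optimal set, so $\operatorname{opt}$ is unchanged.

Round capacities and supplies down to multiples of $\xi:=\theta/N$, and clip the supplies to $[-NQ,NQ]$. Suppose that $f$ has gap 0 in the rounded instance. For a given $\lambda$, take a set $S$ with $h_{f,\lambda}(S)=0$ there. At a clipped vertex, the rounded and the true excess have the same strict sign. Hence, undoing the rounding adds at most $\xi$ per vertex and edge to (1), and the true gap is at most $\theta$.

It remains to find such a flow. In units of $\xi$, all rounded data are integers of size $n^{O(1)}$. Each supply is a right-continuous step function with $n^{O(1)}$ *jump points* $b_v^{-1}(i\xi)$. For a fixed $\lambda$, one max-flow computation from the positive to the negative excesses yields a flow and a set $S$ with $h_{f,\lambda}(S)=0$.

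We recursively solve subproblems $(U,[\lambda_1,\lambda_2])$, which ask for a flow on $U$ with gap 0 throughout the interval. Initially, the interval contains all jump points in its interior.

*Case 1: No jump point of $U$ lies in $(\lambda_1,\lambda_2)$.* Then only the supplies at $\lambda_1$ and $\lambda_2$ matter. Compute $f$ and $S$ with $h_{f,\lambda_1}(S)=0$. Augment $f$ maximally for $\lambda_2$ inside $U\setminus S$. The set $S$ has no negative excess at $\lambda_2$ and no leaving residual capacity, so the result has gap 0 at $\lambda_2$. Each vertex that gained excess satisfies $e_v(\lambda_1)\le e_v(\lambda_2)\le0$, so $h_{f,\lambda_1}(S)=0$ still holds.

*Case 2: Otherwise.* For each vertex, find the number and the median of its interior jump points by binary search. Let $\lambda_0$ be the weighted median of these medians. Each of $(\lambda_1,\lambda_0)$ and $(\lambda_0,\lambda_2)$ contains at most three quarters of the interior jump points.

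Compute an optimal set $S$ for $\lambda_0$. Saturate the edges leaving $S$, put no flow on those entering it, and adjust the supplies accordingly. Recurse on $(S,[\lambda_1,\lambda_0])$ and $(U\setminus S,[\lambda_0,\lambda_2])$.

At $\lambda_0$, the set $S$ is optimal in the first subproblem and $\emptyset$ is optimal in the second. By (1), the combined flow therefore has $e_v(\lambda_0)\ge0$ on $S$ and $e_v(\lambda_0)\le0$ outside. For $\lambda\le\lambda_0$, a set with $h=0$ in the first subproblem thus has $h=0$ in $U$. For $\lambda\ge\lambda_0$, the same holds for the union of $S$ with such a set from the second subproblem.

The recursion has depth $O(\log n)$, and the subproblems on each level are disjoint. The time bound follows from [5]. ∎

### 5.3 Fixing Edges

**Lemma 3.** *Let $\operatorname{gap}(f)\le\Gamma$. Then `Fix` preserves the optimal sets, and every closed set of the new instance has the same profit as before. The new scale is at most $N\Gamma=\Delta/N$.*

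*Proof.* By Lemma 1(a), no inserted edge leaves an optimal set. Consider a set $S$ that is closed after step 1 and a deleted edge $e=(u,v)$. If its forward residual edge is $\Gamma$-wide, then $e$ does not leave $S$. Otherwise, $e$ does not enter $S$. In that case, saturating $e$ lowers the supply of $S$ by $c(e)$ exactly if $e$ leaves $S$. Thus, the profit of $S$ is unchanged. Contraction does not affect closed sets.

The remaining finite edges have capacity at most $2\Gamma$. Let $Z$ be a new vertex, viewed as a set of old ones, and let $e_Z$ be the sum of their excesses. An edge with exactly one endpoint in $Z$ either carries flow at most $\Gamma$, or it was saturated and its flow was within $\Gamma$ of its capacity. So the new supply of $Z$ differs from $e_Z$ by at most $\Gamma$ per edge.

If $Z$ reaches $Z'$, there is a $\Gamma$-wide path from every vertex of $Z$ to every vertex of $Z'$. By Lemma 1(a), for each $\lambda$, either all excesses in $Z$ are at most $\Gamma$ or all excesses in $Z'$ are at least $-\Gamma$. Hence $\min\{e_Z,-e_{Z'}\}\le n\Gamma$, and the new imbalance is at most $N\Gamma$. ∎

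The *loss* of $H\subseteq R$ is
$$\operatorname{loss}(H):=\sup_\lambda\big(\operatorname{opt}_{I[H]}(\lambda)-\operatorname{opt}_I(\lambda)\big).$$
The difference is never negative, and it can only decrease as $H$ grows. Omitting the finite edges that are not heavy gives $\operatorname{loss}(A)\le m\theta$. Every flow $f$ in $I[H]$ satisfies
$$\operatorname{loss}(H)\le\operatorname{gap}_I(f)\le\operatorname{gap}_{I[H]}(f)+\operatorname{loss}(H).\tag{2}$$
In particular, `Approx(A)` has gap at most $\gamma$ in $I$.

Lemma 9 will show that `FindFlow` always returns a flow with gap at most $\Gamma$. The arguments up to that point concern only this guarantee and not how it is achieved, so we assume it for now. In particular, after the current phase and the next seven, or upon earlier termination, the scale is below the current $\theta$. We call these phases the *window* of the current phase. Thus $\kappa$ is the decrease in $|V|$ during the window.

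**Lemma 4.** *Summed over all phases, $\sum\mu=O(m)$, $\sum k=O(m)$ and $\sum\kappa\le8n$. There are $O(m)$ phases and $O(m)$ insertions into $A$.*

*Proof.* Each phase lies in at most eight windows, so $\sum\kappa\le8n$. A heavy edge disappears within the window, so $\sum\mu\le 8m$.

Now consider a pair that was picked for its imbalance. Reachability persists, so one of its vertices must be merged or have its supply changed during the window. Charge the pair to the first such event. There are at most $2m+2n$ events. Each is charged at most eight times, because the pairs of one phase are disjoint. Hence $\sum k=O(m)$, and since $k\ge1$, this also bounds the number of phases.

Each finite edge causes at most two insertions. Inserting the reverse of an infinite edge merges strongly connected components, which happens fewer than $n$ times. ∎

### 5.4 Few Infinite Edges Suffice

**Lemma 5.** *If a flow $g$ with $\operatorname{gap}_I(g)\le\gamma$ sends more than $2\gamma$ along $(u,v)\in R$, then $u$ and $v$ are merged during the window.*

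*Proof.* Let $I'$ be the instance at the end of the window. Its scale is below $\theta$. Suppose that $u$ and $v$ lie in distinct vertices $Z$ and $Z'$ of $I'$. Then $Z$ reaches $Z'$, so by acyclicity $Z$ is not in the set $X$ of descendants of $Z'$.

Working in $I'$, let $\lambda:=\max_{w\in X}b_w^{-1}(-\theta)$, attained by $w^*$. Let $S$ be the union of $X$ and the descendants of all vertices $x$ with $b_x(\lambda)>\theta$. No such $x$ has $Z$ as a descendant, since otherwise $x$ would reach $w^*$ and $\operatorname{imb}(x,w^*)\ge\theta$. So $Z\notin S$.

The set $S$ is closed. At $\lambda$, supplies are at least $-\theta$ inside $S$ and at most $\theta$ outside. Applying (1) to the zero flow gives $p_\lambda(S)\ge\operatorname{opt}(\lambda)-\gamma$. By Lemma 3, this also holds in $I$.

However, the backward residual edge of $(u,v)$ leaves $S$. Thus $p_\lambda(S)<\Phi_g(\lambda)-2\gamma\le\operatorname{opt}(\lambda)-\gamma$, a contradiction. ∎

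**Lemma 6.** *For each $J\in\{A,R_K\}$, there is a set $C\subseteq J$ with $|C|\le\kappa$ and $\operatorname{loss}(C)\le\Theta$.*

*Proof.* Start with the flow $g$ returned by `Approx(A)`. If $J=R_K$, decompose its flow on $A$ into paths from net senders to net receivers, and replace each path by a single edge of $R$. Afterwards, no vertex both sends and receives flow on infinite edges.

In either case, cancel undirected cycles among the infinite edges that carry flow until these edges form a forest. The excesses are unchanged, so $\operatorname{gap}_I(g)\le\gamma$.

Let $C$ consist of the infinite edges with flow above $2\gamma$. It is a forest, so $|C|\le\kappa$ by Lemma 5. Removing the flow from the other infinite edges raises $\Phi_g$ by at most $2n\gamma$. By (2), $\operatorname{loss}(C)\le(2n+1)\gamma\le\Theta$.

It remains to show that $C\subseteq R_K$ when $J=R_K$. Suppose that $(u,v)\in C$ with $u,v\notin K$. Then $\operatorname{imb}(u,v)\le\theta$, and neither vertex is incident to a heavy edge. Since $u$ only sends and $v$ only receives, at $\lambda=\rho(u,v)$ we have $e_v>2\gamma-\theta\ge\gamma$ and $e_u<\theta-2\gamma\le-\gamma$. The backward residual edge $(v,u)$ then yields a $\gamma$-violation, contradicting Lemma 1(a). ∎

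**Lemma 7.** *If $2\kappa<q$, then $\operatorname{loss}(P)\le\gamma+2n\Theta$.*

*Proof.* Take $g$ and $C$ from the previous proof for $J=R_K$. We claim that every edge of $C\setminus P$ carries at most $\Theta+\gamma$. Such an edge joins a vertex $x\in K$ and a vertex $v\notin K$.

Suppose that the edge is $(x,v)$. Since $v$ was not chosen, $x$ has $q$ out-partners. The set $C$ has fewer than $q$ endpoints, so some out-partner $w$ is not incident to $C$. Its excess differs from its supply by at most $2n\gamma$.

Let $\lambda:=b_v^{-1}(-\Theta)$. By the choice of partners, $b_w(\lambda)\le-\Theta$, so $e_w(\lambda)\le-\Theta+2n\gamma<-\gamma$. The residual path $v,x,w$ is $\gamma$-wide, so Lemma 1(a) gives $e_v(\lambda)\le\gamma$. Because $v$ only receives flow,
$$g(x,v)\le e_v(\lambda)-b_v(\lambda)\le\gamma+\Theta.$$
For an edge $(v,x)$, argue symmetrically with an in-partner $w$, the value $\lambda=b_v^{-1}(\Theta)$ and the path $w,x,v$. This proves the claim.

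Now remove the flow from all infinite edges outside $P$. Fewer than $n$ of them carry flow, and each carries at most $2\Theta$. The lemma follows from (2). ∎

### 5.5 Finding the Flow

**Lemma 8.** *There is a constant $\varepsilon\in(0,1/12]$ such that, if $m>n^{2-2\varepsilon}$, a net can be kept available for all phases in $O(nm)$ total time.*

*Proof.* We work with the closure on the input vertices. Split these into blocks of size at most $\ell:=\lceil n^{12\varepsilon}\rceil$, using $O(n/\ell)$ blocks. For each ordered pair $(X,Y)$ of blocks, view the closure pairs in $X\times Y$ as an undirected bipartite graph on disjoint copies of $X$ and $Y$. Sparsify it with $\delta=\ell^{-1/3}$, which keeps $O(\ell^{5/3})$ pairs.

For $X'\subseteq X$ and $Y'\subseteq Y$, twice the weight between $X'$ and $Y'$ equals
$$\operatorname{cut}(X')+\operatorname{cut}(Y')-\operatorname{cut}(X'\cup Y').$$
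If no kept pair lies in $X'\times Y'$, this expression vanishes in the sparsifier. Then $X'\times Y'$ contains $O(\delta\ell^2)=O(\ell^{5/3})$ closure pairs.

Apply this with $X'=X\cap S$ and $Y'=Y\setminus S$, and sum over all pairs of blocks. Since $(n/\ell)^2\ell^{5/3}\le n^{2-4\varepsilon}$, the kept pairs form a net. Mapping them to the contracted vertices and dropping loops preserves this property.

The construction takes $n^2\ell^{O(1)}$ time, which is $O(n^{5/2})$ for small enough $\varepsilon$. A net remains a net until $n^{2-4\varepsilon}$ further pairs have entered the closure, and only then do we rebuild it. The total time is $O(n^{5/2+4\varepsilon})\subseteq O(nm)$. ∎

**Lemma 9.** *`FindFlow` returns a flow with gap at most $\Gamma$. It takes $O(nk+n\mu+m\kappa)$ time.*

*Proof.* We first bound the gap, without assuming anything about later phases. The flow `Approx(A)` has gap at most $\gamma$. We also have $\operatorname{loss}(J)\le\Theta$. For $J=A$ this is immediate. For $J=R_K$ it follows from the proof of Lemma 6, where only the bound on $|C|$ refers to the window. By Lemma 1(b) and (2), a flow that passes the violation test therefore has gap at most $NT+\Theta\le\Gamma$. This justifies the assumption made in Section 5.3.

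For the runtime, note that $J$ can be listed in $O(\min(nk,m))$ time and that `Approx(A)` takes $mn^{o(1)}$ time.

*Case 1: $k\le n^{1-\varepsilon}$.* We build $P$ by selection in $O(nk)$ time. Since $|P|=O(kn^{1-\varepsilon})$, the call `Approx(P)` and the test take $O(nk+n\mu)$ time. If $2\kappa<q$, then Lemma 7 and (2) give
$$\operatorname{gap}_I(f)\le\theta+\gamma+2n\Theta\le T,$$
so the test succeeds by Lemma 1(a). Otherwise $\kappa\ge\sqrt n/2$, and `Approx(A)` takes $O(m\kappa)$ time.

*Case 2: $k>n^{1-\varepsilon}$ and $m\le n^{2-2\varepsilon}$.* Here $mn^{o(1)}=O(nk)$.

*Case 3: $k>n^{1-\varepsilon}$ and $m>n^{2-2\varepsilon}$.* Let $C\subseteq J$ be the set from Lemma 6, and consider an iteration whose test fails at $\lambda$. By Lemma 1(a), $\Phi_f(\lambda)>\operatorname{opt}_I(\lambda)+T$. The flow has no $\theta$-violation in $I[H]$, so by Lemma 1(b) the profit of $S$ in $I[H]$ is at least
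$$\Phi_f(\lambda)-N\theta>\operatorname{opt}_I(\lambda)+\Theta.$$
No edge of $H$ leaves $S$. If no edge of $C$ left $S$ either, then $S$ would have the same profit in $I[C]$, contradicting $\operatorname{loss}(C)\le\Theta$. Hence, the iteration adds a new edge of $C$ to $H$. It follows that at most $\kappa$ iterations fail.

Since $H$ contains a net, each iteration adds $O(n^{2-4\varepsilon})$ edges, so $|H|=O(n^{2-3\varepsilon})$ throughout. Because $\min(nk,m)>n^{2-2\varepsilon}$, an iteration takes $\mu n^{o(1)}+O(\min(nk,m))$ time. There are at most $\min(\kappa+1,\lceil n^\varepsilon\rceil)$ iterations, which gives the claimed bound. If all of them fail, then $\kappa\ge n^\varepsilon$, and `Approx(A)` takes $O(m\kappa)$ time. ∎

### 5.6 Maintaining the Largest Imbalance

We need a data structure that reports a pair in $R$ of largest positive imbalance, if there is one. An *insertion* adds a new pair to $R$. An *update* changes the supply of one vertex, removes it, hides it, or makes it visible again. Pairs with a hidden vertex are ignored, although paths may pass through hidden vertices.

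A phase finds its disjoint pairs by repeatedly querying and hiding both reported vertices, until the reported imbalance is at most $\theta$. It then makes them visible again. By Lemma 4, there are $O(m)$ updates and queries in total, and at most $n^2$ insertions.

**Lemma 10.** *For $x\ge0$, a maximal set $M(x)$ of vertex-disjoint pairs in $R$ with imbalance above $x$ can be computed from scratch in $O(m\log n)$ time.*

*Proof.* By continuity, $\operatorname{imb}(u,v)>x$ if and only if $b_u(b_v^{-1}(-x))>x$. Sort the visible vertices $v$ by $b_v^{-1}(-x)$. For each $u$, those that satisfy the inequality form a suffix, which we find by binary search. This suffix does not contain $u$.

Process the visible vertices $u$ by decreasing suffix length, skipping those already matched. The *targets* are the unmatched vertices in the current suffix. The set of targets only shrinks.

We search the acyclic graph of strongly connected components of $A$ with dynamic trees, as in the blocking flow algorithm of [19]. While the component of $u$ has not been discarded, inspect the root of its tree:

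- If the root contains a target, match $u$ with it and stop.
- Otherwise, if the root has an edge to a component that has not been discarded, link it along this edge.
- Otherwise, discard the root and cut off its children.

No target is reachable from a discarded component, so the result is maximal. Each edge is linked and cut at most once. ∎

Let $B:=\lceil\sqrt n\rceil$, and let $W$ be a set of pairs with positive values. A subset of $W$ is a *kernel* if, after deleting any set of at most $B$ vertices, its best surviving pair is as good as the best surviving pair of $W$.

**Lemma 11.** *If $m<n\log n$, a kernel of the pairs in $R$ with positive imbalance can be computed from scratch in $O(nB)$ time.*

*Proof.* Call $x$ *low* if $|M(x)|>B$ and *high* otherwise. If $0$ is high, return all positive pairs of $R$ incident to $M(0)$.

Otherwise, we find a low $x_1$ and a high $x_2>x_1$ such that no two visible vertices have imbalance in $(x_1,x_2)$. We then return $B+1$ pairs of $M(x_1)$ and all positive pairs of $R$ incident to $M(x_2)$. This is a kernel: it contains all pairs with value above $x_2$, as well as $B+1$ disjoint pairs with value at least $x_2$.

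Start with $x_1=0$ and $x_2=\infty$. We maintain rectangles $X\times Y$ of visible vertices that cover all pairs with imbalance in $(x_1,x_2)$. Their first sides are pairwise disjoint, and so are their second sides. Initially, there is a single rectangle. Each round has three steps.

1. In each rectangle, assign the vertices of the smaller side cyclically to those of the larger side. This gives $\max(|X|,|Y|)$ *sample pairs*. Let $\lambda_0$ be the median of their values $\rho(u,v)$. Label each $u\in X$ with $b_u(\lambda_0)$ and each $v\in Y$ with $-b_v(\lambda_0)$.
2. Binary search over the labels of all rectangles, keeping $x_1$ low and $x_2$ high, until no label lies in $(x_1,x_2)$. This does not require $|M(x)|$ to be monotone.
3. Split $X$ into $X_1$ and $X_2$, with labels at most $x_1$ and at least $x_2$, respectively. Split $Y$ likewise. An imbalance lies between the two labels, so we only keep $X_2\times Y_1$ and $X_1\times Y_2$.

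Pairs in $X_2\times Y_1$ have $\rho<\lambda_0$, and pairs in $X_1\times Y_2$ have $\rho>\lambda_0$. So each new rectangle misses at least half of the sample pairs. Suppose it omits a fraction $\alpha$ of the larger side and a fraction $\alpha'$ of the smaller side. Then it misses at most a fraction $\alpha+2\alpha'$ of the sample pairs. Hence $\max(\alpha,\alpha')\ge1/6$, and its area is at most $5/6$ of the old area.

After $O(\log n)$ rounds, all rectangles are empty. By Lemma 10, the search takes $O(m\log^3n)\subseteq O(nB)$ time. ∎

**Lemma 12.** *All insertions, updates and queries can be performed in $O(nm)$ total time.*

*Proof.* If $m\ge n\log n$, we use Eppstein's quadtree [10], which stores the maximum of each aligned $2^i\times2^i$ block of the matrix of imbalances. An update touches $O(n/2^i)$ blocks on level $i$, so it takes $O(n)$ time. An insertion takes $O(\log n)$ time and a query takes constant time. The total is $O(nm+n^2\log n)=O(nm)$.

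Now let $m<n\log n$. Divide the operations into *epochs* of $B$ updates. Treat an update as deleting the vertex and, if it is visible afterwards, creating a new copy and inserting its at most $2n$ pairs. We maintain a kernel of all positive pairs that have existed during the epoch. At most $B$ vertices have been deleted, so its best surviving pair answers a query.

Each epoch starts with the kernel from Lemma 11, which costs $O(nm)$ time over all $O(m/B)$ epochs. Inserted pairs are appended to the kernel. Before each query, we shrink it in three steps:

1. For each first vertex, keep its best $B+1$ pairs.
2. For each second vertex, keep its best $B+1$ remaining pairs.
3. Keep the best $2B(B+1)+1$ remaining pairs overall.

If a pair dropped in step 1 or 2 survives $B$ deletions, then so does one of the $B+1$ pairs preferred to it. After step 2, any $B$ vertices meet at most $2B(B+1)$ pairs, so step 3 is safe as well.

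With bucketing and selection, shrinking takes time linear in $n$ plus the number of pairs, and it leaves $O(n)$ pairs. Hence, a query costs $O(n)$ plus $O(1)$ per pair added since the previous query. This sums to $O(nm+n^2)$. ∎

### 5.7 Correctness

**Theorem 13.** *PEF returns the breakpoint function.*

*Proof.* By Lemmas 3, 4 and 9, PEF reaches an instance of scale 0 with the same optimal sets as the input. This instance has no finite edges, and its zero flow has gap 0. By (1), a set is optimal for $\lambda$ exactly if it is closed, contains every vertex of positive supply, and contains no vertex of negative supply.

The largest such set consists of the vertices $v$ whose descendants $w$ all satisfy $b_w(\lambda)\ge0$. This condition is equivalent to $\lambda\ge\max_w b_w^{-1}(0)$, which is the value computed by PEF. ∎

### 5.8 Runtime

**Theorem 14.** *PEF runs in $O(nm)$ time. For affine capacities, it is strongly polynomial.*

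*Proof.* By Lemmas 4 and 9, all calls to `FindFlow` together take
$$O\Big(n\sum k+n\sum\mu+m\sum\kappa\Big)=O(nm)$$
time. `Fix` only inspects the heavy edges and the edges that carry flow, so this scan is dominated by `FindFlow`. The $O(m)$ insertions into the transitive closure take $O(nm)$ time, and the merges take $O(n^2)$ time. The nets and the imbalances take $O(nm)$ time by Lemmas 8 and 12. Sorting the edges and computing $\beta$ take $O(m\log n)$ time.

Flows are discarded after each phase, so every supply is a signed sum of input supplies and input capacities, each used at most twice. In the affine case, all thresholds, roots and flow values are obtained from such sums and from integers of size $n^{O(1)}$ by expressions of polynomial size. Hence, their encoding length is polynomial. ∎

## 6 Conclusion

All breakpoints of a monotone parametric network can be found in $O(nm)$ time, the general bound known for one static minimum cut. The key observation is that a phase needs only as many infinite edges as there are vertices about to be contracted.

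**Open Questions.** PEF is not a black-box reduction to the static problem. In particular, it does not inherit the faster static bounds for special cases. These include $O(n^2/\log n)$ for $m=O(n)$ [18], $O(n^3/\log n)$ for dense networks [6], and the bounds of [8] for small treewidth or few finite capacities. We do not know whether polylogarithmically many static max-flow calls suffice in the strongly polynomial setting. It also remains open whether $O(nm)$ time is possible for an algorithm that, like PBFS, discovers the breakpoints in order.

## References

1. K. Axiotis, A. Karczmarz, A. Mukherjee, P. Sankowski, A. Vladu. Decomposable submodular function minimization via maximum flow. ICML 2021. arXiv:2103.03868.
2. M. Babenko, J. Derryberry, A. Goldberg, R. Tarjan, Y. Zhou. Experimental evaluation of parametric max-flow algorithms. WEA 2007.
3. J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. SIAM J. Comput. 41, 2012.
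4. A. Beines, M. Kaibel, P. Mayer, P. Mutzel, J. Sauer. A simpler approach for monotone parametric minimum cut: Finding the breakpoints in order. arXiv, 2024.
5. J. van den Brand, L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
6. J. Cheriyan, T. Hagerup, K. Mehlhorn. An $o(n^3)$-time maximum-flow algorithm. SIAM J. Comput. 25, 1996.
7. K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. J. ACM 42, 1995.
8. D. Dadush, J. Orlin, A. Sidford, L. Végh. From incremental transitive cover to strongly polynomial maximum flow. SODA 2026. arXiv:2510.20368.
9. M. Eisner, D. Severance. Mathematical techniques for efficient record segmentation in large shared databases. J. ACM 23, 1976.
10. D. Eppstein. Fast hierarchical clustering and other applications of dynamic closest pairs. ACM J. Exp. Algorithmics 5, 2000.
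11. G. Gallo, M. Grigoriadis, R. Tarjan. A fast parametric maximum flow algorithm and applications. SIAM J. Comput. 18, 1989.
12. D. Hochbaum. An efficient algorithm for image segmentation, Markov random fields and related problems. J. ACM 48, 2001.
13. D. Hochbaum. The pseudoflow algorithm: A new algorithm for the maximum-flow problem. Oper. Res. 56, 2008.
14. G. Italiano. Amortized efficiency of a path retrieval data structure. Theoret. Comput. Sci. 48, 1986.
15. A. Karczmarz, P. Pilarski. Strongly polynomial parallel maximum flow revisited. arXiv:2608.12171, 2026.
16. V. King, S. Rao, R. Tarjan. A faster deterministic maximum flow algorithm. J. Algorithms 17, 1994.
17. N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. J. ACM 30, 1983.
18. J. Orlin. Max flows in $O(nm)$ time, or better. STOC 2013.
19. D. Sleator, R. Tarjan. A data structure for dynamic trees. J. Comput. Syst. Sci. 26, 1983.
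20. É. Tardos. A strongly polynomial minimum cost circulation algorithm. Combinatorica 5, 1985.
21. R. Tarjan, J. Ward, B. Zhang, Y. Zhou, J. Mao. Balancing applied to maximum network flow problems. ESA 2006.
22. L. Végh. A strongly polynomial algorithm for a class of minimum-cost flow problems with separable convex objectives. SIAM J. Comput. 45, 2016.
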